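# Every higher real K-theory occurs in topological automorphic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finite subgroup of the Morava stabilizer group $\mathbb S_n$, at every prime and height, is the automorphism group of a height $n$ point on an $(n-1)$-dimensional unitary Shimura stack that carries a spectrum of topological automorphic forms. We determine exactly which CM fields, totally split at $p$, can be used. For imaginary quadratic fields this completes the classification of Behrens and Hopkins and corrects it at $p=3$. We also construct one proper Shimura stack on which all maximal finite subgroups of $\mathbb S_n$ occur.

## 1. Introduction

Fix a prime $p$ and $n\ge1$. Put $\mathbb F=\overline{\mathbb F}_p$ and $W=W(\mathbb F)$. Let $\Gamma$ be the one-dimensional formal group of height $n$ over $\mathbb F$, with Morava $E$-theory $E_n$. Then $\mathbb D=\operatorname{End}(\Gamma)\otimes\mathbb Q$ is the central division algebra over $\mathbb Q_p$ of invariant $1/n$, and $\mathbb S_n=\operatorname{Aut}(\Gamma)\subset\mathbb D^\times$. The *higher real K-theories* are the spectra $E_n^{hG}$ for finite $G\subset\mathbb S_n$.

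By Hewett [He] and Bujard [Bu, Ch. 1], every finite subgroup of $\mathbb S_n$ is conjugate into one of the following groups $G_\alpha$. They are indexed by the factorizations $n=\varphi(p^\alpha)m$.

* For $p$ odd and $\alpha=0$, the cyclic group $C_{p^n-1}$.
* For $p$ odd and $\alpha\ge1$, the group $C_{p^\alpha}\rtimes C_{(p-1)(p^m-1)}$, where the action has image of order $p-1$.
* For $p=2$ and $\alpha\ge1$, the group $C_{2^\alpha(2^m-1)}$, except that for $\alpha=2$ and $m$ odd it is $(Q_8\rtimes C_3)\times C_{2^m-1}$.

These are all maximal, apart from $C_6$ when $p=n=2$. In particular, every finite subgroup has the form
$$G=P\rtimes\langle z\rangle,\tag{1}$$
where $P$ is a cyclic $p$-group or (for $p=2$) $Q_8$, and the order $N$ of $z$ is prime to $p$.

### Previous results

Behrens and Lawson [BL] attach spectra $\mathrm{TAF}$ to Shimura stacks of signature $(1,n-1)$ over imaginary quadratic fields in which $p$ splits. Up to Galois descent, $L_{K(n)}\mathrm{TAF}$ is the product of the $E_n^{h\operatorname{Aut}(x)}$ over the height $n$ points $x$.

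Behrens and Hopkins asked which $G_\alpha$ arise as $\operatorname{Aut}(x)$. Their main theorem [BH, Thm. 1.3] states that for $p$ odd and $\alpha\geq1$ this happens if and only if $p\le7$ and $m=1$. They also treat $p=2$, $m=1$, and leave $p=2$, $m>1$ open. For all odd $p$ they embed $G_\alpha$ in a division algebra over a CM field. The Shimura stacks they obtain from it in the remaining cases have other signatures and no known associated spectrum [BH, §§6, 9.2].

I know of no later extension of their theorem. In a related direction, Gorbounov–Mahowald [GM] and Ray [Ra] model the action of $G_1$ on Lubin–Tate space at height $p-1$ using curves. The analogous model at heights $(p-1)p^{\alpha-1}$, $\alpha\ge2$, is described in [Ra] as conjectural.

### New results

Let $F$ be a CM field in which $p$ splits completely, with maximal real subfield $F^+$. Section 2 describes Shimura stacks $\mathrm{Sh}(K)$ for $F$, of signature $(1,n-1)$ at one real place and $(0,n)$ at the others. They are of the kind studied by Harris and Taylor [HT]. They carry spectra $\mathrm{TAF}(K)$, and for $F^+=\mathbb Q$ they are exactly the stacks of [BL] and [BH]. We write $\mathrm{TAF}(K)_W$ for the spectrum attached to the base change of the stack to $W$.

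Say that $G\subset\mathbb S_n$ **occurs** on $\mathrm{Sh}(K)$ if there are a height $n$ point $x\in\mathrm{Sh}(K)(\mathbb F)$ and an isomorphism of its one-dimensional formal group with $\Gamma$ that carries $\operatorname{Aut}(x)$ isomorphically onto $G$. Say that $G$ **occurs over $F$** if it occurs on some such stack for $F$.

For $N$ prime to $p$, let
$$k_N=\mathbb Q(\zeta_N)^{\langle p\rangle}$$
be the fixed field of $\zeta_N\mapsto\zeta_N^p$.

**Theorem A.** *Let $G\subset\mathbb S_n$ be any finite subgroup, of order $p^aN$ with $p\nmid N$. Then $G$ occurs over $F$ if and only if $k_N\subset F$.*

*Consequently every finite subgroup occurs over some $F$, and the least possible degree $[F^+:\mathbb Q]$ is the index of $\langle p,-1\rangle$ in $(\mathbb Z/N)^\times$. In particular, $G$ occurs on a Behrens–Lawson stack if and only if $p$ and $-1$ generate $(\mathbb Z/N)^\times$.*

The criterion depends only on $|G|$. So it also decides when some $\operatorname{Aut}(x)$ is abstractly isomorphic to $G$.

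**Theorem B.** *Let $F$ be imaginary quadratic with $p$ split. Then $G_\alpha$ occurs over $F$ exactly in the following cases, with $\alpha$ arbitrary.*

| $p$ | $m$ | $F$ | Status in [BH], for $\alpha\ge1$ |
|---|---|---|---|
| 2 | 1 | any | realized |
| 2 | 2 | any | not treated |
| 2 | 3 | $\mathbb Q(\sqrt{-7})$ | not treated |
| 2 | 4 | $\mathbb Q(\sqrt{-15})$ | not treated |
| 3 | 1 | any | realized |
| 3 | 2 | $\mathbb Q(\sqrt{-2})$ | stated to be impossible |
| 5 | 1 | $\mathbb Q(\sqrt{-1})$ | realized |
| 7 | 1 | $\mathbb Q(\sqrt{-3})$ | realized |

The row $(p,m)=(3,2)$, at heights $n=4\cdot3^{\alpha-1}$, contradicts the "only if" part of [BH, Thm. 1.3]. The proof of [BH, Prop. 5.1] derives the necessary condition $\varphi(p^m-1)\in\{m,2m\}$, but overlooks the solution $\varphi(8)=4$. Example 6.2 checks the algebra in the first case by hand.

**Theorem C.** *For every $p$ and $n$ there is one stack $\mathrm{Sh}(K)$, smooth and proper of relative dimension $n-1$ over $\mathbb Z_p$, on which every maximal finite subgroup of $\mathbb S_n$ occurs. Hence*
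$$\prod_{[G]\ \mathrm{maximal}}E_n^{hG},$$
*the product over conjugacy classes, is a direct factor of the $E_\infty$-ring $L_{K(n)}\mathrm{TAF}(K)_W$.*

**Corollary D.** *Let $G\subset\mathbb S_n$ be any finite subgroup.*

1. *$E_n^{hG}$ is a direct factor, as an $E_\infty$-ring, of some $L_{K(n)}\mathrm{TAF}(K)_W$.*
2. *For every imaginary quadratic $F$ in which $p$ splits, $E_n^{hG}$ is a wedge summand of $L_{K(n)}\mathrm{TAF}(K)_W$ for some Behrens–Lawson stack for $F$.*
3. *Lubin–Tate space with its $G$-action is the completion, at a fixed point, of a smooth projective $W$-scheme with $G$-action.*

The idea of the proof is as follows. A global algebra containing $G$ is usually forced to ramify at every place above $p$. In [BH, §9.2] this ramification is matched by changing the signature, which destroys the hypothesis of Lurie's theorem. We put it instead into the algebra $B$ that acts on the abelian varieties, at places where their $p$-divisible groups are étale or multiplicative. There it has no effect on deformation theory.

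## 2. The stacks and their spectra

Let $[F:\mathbb Q]=2d$. Choose a set $\Sigma$ containing one place from each conjugate pair $\{v,\bar v\}$ above $p$, and choose $u\in\Sigma$. We regard $F$ as a subfield of $F_u=\mathbb Q_p$. Fix an embedding $W\to\mathbb C$. It identifies the places above $p$ with the complex embeddings of $F$. The *degree* of a central simple algebra is the square root of its dimension.

A *datum* for $(F,\Sigma,u)$ consists of:

* a central simple $F$-algebra $B$ of degree $n$, split at $u$, with a positive involution $*$;
* a $*$-stable maximal $\mathbb Z_{(p)}$-order $\mathcal O_B$, and an isomorphism $\mathcal O_{B,u}\cong M_n(\mathbb Z_p)$, which gives a rank one idempotent $\epsilon$;
* a free $B$-module $V$ of rank one, with a nondegenerate alternating $\mathbb Q$-valued form satisfying $\langle bx,y\rangle=\langle x,b^*y\rangle$, of signature $(1,n-1)$ at $u$ and $(0,n)$ on $\Sigma\setminus\{u\}$.

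Signatures are normalized to match (2) below. Negating the form reverses them and does not change the moduli problem. The algebra $B$ may ramify on $\Sigma\setminus\{u\}$.

A *triple* over a locally noetherian $\mathbb Z_p$-scheme is $(A,i,\lambda)$, where $A$ is an abelian scheme of dimension $dn^2$, $i:\mathcal O_B\to\operatorname{End}(A)_{(p)}$ is a ring map, and $\lambda$ is a prime-to-$p$ polarization whose Rosati involution induces $*$. We require
$$\operatorname{rank}(\operatorname{Lie}A)_u=n,\qquad(\operatorname{Lie}A)_v=0\quad(v\in\Sigma\setminus\{u\}).\tag{2}$$
Isomorphisms are $\mathcal O_B$-linear prime-to-$p$ quasi-isogenies preserving $\lambda$ up to $\mathbb Z_{(p)}^\times$. The notion of a triple does not involve $V$.

Let $GU$ be the group of $B$-linear similitudes of $V$ with multiplier in $\mathbb G_m$, and let $K\subset GU(\mathbb A^{p,\infty})$ be compact open. The stack $\mathrm{Sh}(K)$ classifies triples together with a $\pi_1$-invariant $K$-orbit of $B$-linear similitudes
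$$\eta:V\otimes\mathbb A^{p,\infty}\xrightarrow{\ \sim\ }V^p(A).$$

For sufficiently small $K'$, the stack $\mathrm{Sh}(K')$ is a quasi-projective $\mathbb Z_p$-scheme. This is the standard representability theorem for PEL moduli problems [Ko, §5]; see [RZ, 6.9] and [HT, III.4] for $B$ ramified above $p$. Taking $K'$ normal in $K$ gives $\mathrm{Sh}(K)=[\mathrm{Sh}(K')/(K/K')]$, a separated Deligne–Mumford stack of finite type.

Each $A[v^\infty]$ has height $n^2$. So, where $p$ is nilpotent, $\mathcal G_A=\epsilon A[u^\infty]$ is a $p$-divisible group of dimension one and height $n$. A *height $n$ point* is an $\mathbb F$-point with $\mathcal G_A\cong\Gamma$. The next proposition follows [HT, III.4].

**Proposition 2.1.** *Along nilpotent thickenings of schemes on which $p$ is nilpotent, deforming a triple is equivalent to deforming $\mathcal G_A$. The stack $\mathrm{Sh}(K)$ is smooth of relative dimension $n-1$, and it is proper if $d>1$.*

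*Proof.* By the Serre–Tate theorem, deforming the triple amounts to deforming $A[p^\infty]$ with its action and polarization. The polarization identifies $A[\bar v^\infty]$ with the dual of $A[v^\infty]$. So it is equivalent to deform the groups $A[v^\infty]$, $v\in\Sigma$, with their $\mathcal O_{B,v}$-actions.

For $v\ne u$ the group is étale by (2), so it and its endomorphisms lift uniquely. For $v=u$, Morita equivalence reduces the problem to deforming $\mathcal G_A$.

Level structures lift uniquely. Hence the completed strict local rings in characteristic $p$ are universal deformation rings of one-dimensional $p$-divisible groups of height $n$, and these are power series rings over $W$ in $n-1$ variables. The generic fibre is smooth of dimension $n-1$ by the usual complex uniformization.

Suppose $d>1$, and pick $v\in\Sigma\setminus\{u\}$. We check the valuative criterion. After a finite extension, an abelian variety in the moduli problem over the fraction field of a discrete valuation ring extends to a semi-abelian scheme $\mathcal A$. The action extends, and $(\operatorname{Lie}\mathcal A)_v=0$.

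Let $T$ be the toric part of the geometric closed fibre. Its cocharacter module $X_*(T)_{(p)}$ is free over $\mathcal O_{F,(p)}$, so $(\operatorname{Lie}T)_v=0$ forces $T=0$. Thus $\mathcal A$ is an abelian scheme, and the polarization and level structure extend to it. ∎

We use Lurie's theorem in the following form ([BL, Thm. 8.1.4], proved in [Da]). Let a separated Deligne–Mumford stack of finite type over $\mathbb Z_p$ or $W$ be given. Suppose its $p$-completion carries a one-dimensional $p$-divisible group $\mathcal G$ whose classifying map is formally étale. Then the $p$-completion carries an étale sheaf of $E_\infty$-rings. The value on an affine $\operatorname{Spf}R$ is even, weakly periodic and Landweber exact, with $\pi_0=R$ and formal group naturally isomorphic to $\mathcal G^\circ$.

Proposition 2.1 verifies the hypothesis. Taking global sections defines $\mathrm{TAF}(K)$ and $\mathrm{TAF}(K)_W$. The following is the analogue of [BL, Cor. 14.5.6].

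**Proposition 2.2.** *There is an equivalence of $E_\infty$-rings*
$$L_{K(n)}\mathrm{TAF}(K)_W\simeq\prod_xE_n^{h\operatorname{Aut}(x)},$$
*where $x$ runs over the finitely many isomorphism classes of height $n$ points.*

*Proof.* Write $\mathrm{Sh}(K)_W=[Y/H]$ with $Y$ a quasi-projective scheme and $H$ finite. The values of the sheaf are $E(n)$-local. On such spectra, $L_{K(n)}$ is the limit of the smash products with a tower of finite type $n$ complexes [HS, §7], so it commutes with limits.

Applying $L_{K(n)}$ therefore gives another sheaf. On an affine it completes the homotopy groups along the height $n$ locus. By Proposition 2.1 this locus in $Y$ is a finite set of closed points $y$, and the completion at each is Lubin–Tate space.

By the Goerss–Hopkins–Miller theorem [GH], the localized sections over $Y$ are $\prod_yE_n$. By the same theorem, the action of the stabilizer $H_y$ on the corresponding factor is determined by its action on the formal group at $y$. The orbits of $H$ are the points $x$, and $H_y=\operatorname{Aut}(x)$. Now take homotopy fixed points for $H$. ∎

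## 3. Necessity of the condition $k_N\subset F$

Let $x$ be a height $n$ point with abelian variety $A$, and put $\mathcal R=\operatorname{End}^0_B(A)$. The map $\operatorname{End}^0(A)\otimes\mathbb Q_p\to\operatorname{End}^0(A[p^\infty])$ is injective. Taking $u$-components gives an injection
$$\mathcal R\otimes_FF_u\hookrightarrow\operatorname{End}^0_{B_u}(A[u^\infty])\cong\mathbb D.\tag{3}$$
In particular the finite group $\operatorname{Aut}(x)$ embeds in $\mathbb S_n$.

Suppose its order is $p^aN$ with $p\nmid N$. By (1) it contains an element $z$ of order $N$. By (3), both $F[z]\cong F(\zeta_N)$ and $F[z]\otimes_FF_u$ are fields. Hence
$$\operatorname{Gal}(F(\zeta_N)/F)=\operatorname{Gal}(\mathbb Q_p(\zeta_N)/\mathbb Q_p)=\langle p\rangle\subset(\mathbb Z/N)^\times.$$
This group fixes $k_N$, so $k_N\subset F$.

## 4. The algebra spanned by a finite subgroup

We use the standard description of the Brauer group of a number field. A class is determined by its local invariants, whose only global constraint is that they sum to zero. Its index is the least common multiple of their orders.

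**Lemma 4.1.** *Let $R$ be central simple of degree $r$ over a field $Z$. Let $\Lambda$ be a finite-dimensional simple $Z$-algebra, of degree $c$ over its centre $L$, and put $\ell=[L:Z]$. Let $j$ be the index of $[\Lambda]-[R\otimes_ZL]\in\operatorname{Br}(L)$. Then $\Lambda$ embeds in $R$ as a $Z$-algebra if and only if $\ell cj\mid r$.*

*Proof.* An embedding exists exactly when $\Lambda\otimes_ZR^{\mathrm{op}}$ has a module of $Z$-dimension $r^2$, since such a module is free of rank one over $R$. The algebra $\Lambda\otimes_ZR^{\mathrm{op}}$ is central simple over $L$, of degree $cr$ and index $j$. Its simple module therefore has $Z$-dimension $\ell crj$. ∎

Now let $G\subset\mathbb S_n$ have order $p^aN$, and assume $k_N\subset F$. Let $\Lambda=\Lambda_G$ be the $F$-span of $G$ in $\mathbb D$. It is a finite-dimensional division algebra. Let $L$ be its centre, $\ell=[L:F]$, and $c$ its degree over $L$.

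**Lemma 4.2.**

1. *The map $\Lambda\otimes_FF_u\to\mathbb D$ is injective.*
2. *For every place $v\mid p$ of $F$, the algebra $L_v=L\otimes_FF_v$ is a field. The invariants $\gamma_v\in\frac1c\mathbb Z/\mathbb Z$ of the central simple $L_v$-algebras $\Lambda_v=\Lambda\otimes_FF_v$ satisfy $\gamma_{\bar v}=-\gamma_v$.*
3. *$\Lambda$ is split at every place of $L$ not above $p$.*

*Proof.* (1) The reduced trace of $g\in G$ lies in $\mathbb Q_p$ and is a sum of $|G|$-th roots of unity. The intersection $\mathbb Q(\zeta_{p^aN})\cap\mathbb Q_p$ is the decomposition field of $p$, which is $k_N$. So $\operatorname{Trd}(G)\subset F$.

Choose a basis $g_1,\dots,g_s\in G$ of the $\mathbb Q_p$-span of $G$. That span is a division algebra, and the form $\operatorname{Trd}(xy)$ is nondegenerate on it because $\operatorname{Trd}(xx^{-1})=n$. If $g=\sum a_ig_i\in G$, the $a_i$ solve the nonsingular system
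$$\sum_ia_i\operatorname{Trd}(g_ig_k)=\operatorname{Trd}(gg_k)\qquad(1\le k\le s).$$
Its coefficients lie in $F$, so $a_i\in F$. Thus the $g_i$ are also an $F$-basis of $\Lambda$.

(2) The algebra $\Lambda$ is a simple factor of the group algebra $F[G]$. So $L=FL_0$, where $L_0$ is the field of values of a character and is abelian over $\mathbb Q$. Since $p$ splits completely in $F$, every completion of $L$ above $p$ is isomorphic to $\mathbb Q_pL_0$. By part 1, $L_u$ is a field of degree $\ell$ over $\mathbb Q_p$. Hence so is every $L_v$.

The involution $\sum a_gg\mapsto\sum\bar a_gg^{-1}$ of $F[G]$ is positive, so it preserves each simple factor. It induces an anti-isomorphism of $\mathbb Q_p$-algebras $\Lambda_v\to\Lambda_{\bar v}$. Hence $\gamma_{\bar v}=-\gamma_v$.

(3) The field $L$ has no real places. Write $G=P\rtimes\langle z\rangle$.

Suppose first that $P=\langle\zeta\rangle$ is cyclic. Let $c'$ be the order of the automorphism of $P$ induced by $z$, and put $\omega=z^{c'}$. Then $M=F[\zeta,\omega]$ is a field, on which conjugation by $z$ induces an automorphism $\sigma$ of order $c'$. The cyclic algebra $(M/M^\sigma,\sigma,\omega)$ is simple and surjects onto $\Lambda$. Therefore
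$$\Lambda=(M/L,\sigma,\omega),\qquad L=M^\sigma,\qquad M=L(\zeta),\qquad c=c'.\tag{4}$$
Away from $p$, the extension $M/L$ is unramified and $\omega$ is a unit. So $\omega$ is a local norm there, and $\Lambda$ splits.

Suppose next that $p=2$ and $P=Q_8$. The $\mathbb Q$-span of $P$ is the quaternion algebra $\mathbb H=(-1,-1)_{\mathbb Q}$. By Skolem–Noether, $z=hz'$ with $h\in\mathbb H^\times$ and $z'$ centralizing $\mathbb H$. The simple algebra $\mathbb H\otimes_{\mathbb Q}F(z')$ surjects onto $\Lambda$, so it is isomorphic to $\Lambda$. Finally, $\mathbb H$ splits at all odd primes. ∎

Call a central simple $F$-algebra $D$ of degree $n$ **admissible** if it is split away from $p$ and
$$\operatorname{inv}_uD=1/n,\qquad\operatorname{inv}_{\bar v}D=-\operatorname{inv}_vD\quad(v\mid p).$$
The invariants on $\Sigma\setminus\{u\}$ may be prescribed arbitrarily in $\frac1n\mathbb Z/\mathbb Z$.

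**Proposition 4.3.** *There is an admissible $D$ such that*
$$\ell\cdot\operatorname{inv}_vD=\gamma_v\qquad(v\in\Sigma\setminus\{u\}),\tag{5}$$
*and $\Lambda_G$ embeds as an $F$-algebra in every such $D$.*

*Proof.* Let $j$ be the order of $\gamma_u-\ell/n$ in $\mathbb Q/\mathbb Z$. Lemma 4.1, applied to $\Lambda_u\subset\mathbb D$, gives
$$\ell cj\mid n.\tag{6}$$
Since $\gamma_v\in\frac1c\mathbb Z/\mathbb Z$, equation (5) has a solution in $\frac1{\ell c}\mathbb Z/\mathbb Z\subset\frac1n\mathbb Z/\mathbb Z$. So $D$ exists.

For any such $D$, Lemma 4.2 shows that $[\Lambda]-[D\otimes_FL]$ has invariant zero except at the two places above $u$ and $\bar u$. There its invariants are $\pm(\gamma_u-\ell/n)$, so its index is $j$. By (6) and Lemma 4.1, $\Lambda$ embeds in $D$. ∎

## 5. Construction of the points

Fix an admissible $D$. For $v\mid p$ define
$$s_u=1/n,\qquad s_v=0\ \ (v\in\Sigma\setminus\{u\}),\qquad s_{\bar v}=1-s_v.$$
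Let $B$ be the central simple $F$-algebra of degree $n$ that is split away from $p$ and has
$$\operatorname{inv}_vB=s_v-\operatorname{inv}_vD\qquad(v\mid p).$$
It is split at $u$. If $d=1$, then $B=M_n(F)$.

By Albert's theorem [Mu, §21], a central simple algebra over a CM field has a positive involution if its invariants are opposite at conjugate places and zero at self-conjugate places. So both $B$ and $D$ have one. Fix any positive involutions $*$ on $B$ and $\dagger$ on $D$.

Choose a maximal order in $B_v$ for each $v\in\Sigma$, and take its image under $*$ in $B_{\bar v}$. These determine a $*$-stable maximal $\mathbb Z_{(p)}$-order $\mathcal O_B$. Fix an isomorphism $\mathcal O_{B,u}\cong M_n(\mathbb Z_p)$.

**Lemma 5.1.** *There are an abelian variety $A'/\mathbb F$ of dimension $dn^2$, a ring map $B\otimes_FD\to\operatorname{End}^0(A')$, and a polarization $\lambda'$ inducing $*\otimes\dagger$, such that the $v$-component of $A'[p^\infty]$ in the isogeny category is isoclinic of slope $s_v$ for every $v\mid p$.*

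Here slope means dimension divided by height.

*Proof.* The ideal $\mathfrak a=\prod_{v\mid p}\mathfrak p_v^{ns_v}$ satisfies $\mathfrak a\bar{\mathfrak a}=(p^n)$. Choose $f\ge1$ with $\mathfrak a^f=(a)$ principal, and put $\pi=p^{nf}a/\bar a$. Then $(\pi)=\mathfrak a^{2f}$ and $\pi\bar\pi=p^{2nf}$. So $\pi$ is a Weil $p^{2nf}$-number, and $v(\pi)/v(p^{2nf})=s_v$.

Put $Z=\mathbb Q(\pi)\subset F$. The Honda–Tate theorem [Ta] gives a simple abelian variety $A_0$ over $\mathbb F_{p^{2nf}}$ with Frobenius $\pi$. Its algebra $\Delta=\operatorname{End}^0(A_0)$ is a central division algebra over $Z$, of some degree $e$, and $2\dim A_0=e[Z:\mathbb Q]$. This algebra is split at the finite places away from $p$. Since $p$ splits completely in $Z$, its invariant at the place below $v$ is $s_v$.

Thus $\Delta\otimes_ZF$ is Brauer equivalent to $B\otimes_FD$, and
$$(B\otimes_FD)\otimes_Z\Delta^{\mathrm{op}}\cong M_{n^2e}(F).$$
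The simple module of this algebra has dimension $t=n^2[F:Z]/e$ over $\Delta$. This gives a $Z$-algebra map
$$B\otimes_FD\to M_t(\Delta)=\operatorname{End}^0(A_0^t).$$
Let $A'=A_0^t\otimes\mathbb F$. Its dimension is $te[Z:\mathbb Q]/2=dn^2$. Frobenius acts as $\pi\in F$, which gives the slopes.

Finally, any positive involution on a semisimple subalgebra of $\operatorname{End}^0(A')$ is induced by a polarization [Ko, Lemma 9.2]. Apply this to $*\otimes\dagger$, which is positive because at each complex place it is a tensor product of two conjugate transpositions. ∎

**Proposition 5.2.** *Let $G\subset\mathbb S_n$ be finite with $k_N\subset F$, and let an $F$-embedding $\Lambda_G\to D$ be given. Put $h_G=\sum_{g\in G}g^\dagger g$. There is a triple $(A_G,i,\lambda)$ over $\mathbb F$ such that:*

1. *there is a $B$-linear quasi-isogeny $A_G\to A'$ under which $\lambda$ corresponds to $\lambda'h_G$;*
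2. *through this quasi-isogeny, $G\subset D^\times$ acts by automorphisms of the triple;*
3. *$\mathcal G_{A_G}$ is $G$-equivariantly isomorphic to $\Gamma$.*

*Proof.* The map $\lambda'h_G=\sum_gg^\vee\lambda'g$ is a rational polarization. It is $G$-invariant and induces $*$ on $B$.

Let $Y_v$ be the $v$-component of $A'[p^\infty]$ up to isogeny; it has height $n^2$. For each $v\mid p$ we construct a $p$-divisible group $X_v$, with commuting actions of $\mathcal O_{B,v}$ and $G$, and an equivariant quasi-isogeny $X_v\to Y_v$.

*The place $u$.* Take $X_u=\mathbb Z_p^n\otimes\Gamma$, with $\mathcal O_{B,u}$ acting on the first factor and $G$ on the second. By Dieudonné–Manin, $X_u$ and $Y_u$ are isogenous. A choice of isogeny turns the two actions into two $\mathbb Q_p$-algebra maps
$$B_u\otimes_{\mathbb Q_p}\Lambda_u\to\operatorname{End}^0(X_u)=M_n(\mathbb D).$$
The source is simple, so they are conjugate by Skolem–Noether. Correcting the isogeny by the conjugating element makes it equivariant.

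*The other places $v\in\Sigma$.* Here $Y_v$ is étale. Choose a lattice in its rational Tate module that is stable under $\mathcal O_{B,v}$ and $G$. Let $X_v$ be the corresponding étale group.

*The conjugate places.* For $v\in\Sigma$, the polarization $\lambda'h_G$ identifies $Y_{\bar v}$ with $Y_v^\vee$. Put $X_{\bar v}=X_v^\vee$, with the resulting quasi-isogeny to $Y_{\bar v}$. An element $b\in\mathcal O_B$ acts on it as $(b^*)^\vee$, and $g\in G$ acts as $(g^{-1})^\vee$. Both are integral.

The quasi-isogeny $\prod_vX_v\to A'[p^\infty]$ is induced by a $p$-power quasi-isogeny of abelian varieties $A_G\to A'$, with $A_G[p^\infty]=\prod_vX_v$. The actions of $\mathcal O_B$ and $G$ are integral on this $p$-divisible group, so they lie in $\operatorname{End}(A_G)_{(p)}$.

The pullback $\lambda$ of $\lambda'h_G$ gives an isomorphism $X_{\bar v}\to X_v^\vee$ for $v\in\Sigma$, and by symmetry an isomorphism $X_v\to X_{\bar v}^\vee$. So $\lambda$ is prime to $p$. Condition (2) and the third assertion hold by the choice of the $X_v$. ∎

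We obtain $V$ by lifting the point to characteristic zero, as in [BH, §9.6].

**Lemma 5.3.** *For any triple $(A,i,\lambda)$ over $\mathbb F$, there are a module $V$ completing the datum and a $B$-linear similitude $\eta:V\otimes\mathbb A^{p,\infty}\to V^p(A)$.*

*Proof.* Lift $\mathcal G_A$ to $W$. The first assertion of Proposition 2.1 gives a formal lift of the triple. It is polarized, so by Grothendieck's existence theorem it comes from a triple $\tilde A$ over $W$.

Let $V=H_1(\tilde A(\mathbb C),\mathbb Q)$, with its Riemann form. Its dimension is $2dn^2=\dim_{\mathbb Q}B$, so it is free of rank one over $B$. Its signatures are the required ones by (2). Comparison and specialization of Tate modules give $\eta$. ∎

**Proof of Theorem A.** Necessity was proved in §3. Suppose $k_N\subset F$. Choose $D\supset\Lambda_G$ by Proposition 4.3, the triple $(A_G,i,\lambda)$ by Proposition 5.2, and $V,\eta$ by Lemma 5.3. Define an injective homomorphism
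$$\rho:G\to GU(\mathbb A^{p,\infty}),\qquad\rho(g)=\eta^{-1}g\eta.$$

Take a sufficiently small compact open subgroup meeting $\rho(G)$ trivially, and let $K'$ be the intersection of its $\rho(G)$-conjugates. Put $K=K'\rho(G)$ and $x=(A_G,i,\lambda,\eta K)$. Then $G\subset\operatorname{Aut}(x)$.

Conversely, let $\phi\in\operatorname{Aut}(x)$. Then $\eta^{-1}\phi\eta\in K'\rho(g)$ for some $g\in G$. So $\phi g^{-1}$ is an automorphism of the point $(A_G,i,\lambda,\eta K')$ of the scheme $\mathrm{Sh}(K')$, and hence $\phi=g$. By Proposition 5.2(3), $G$ occurs on $\mathrm{Sh}(K)$.

For the remaining assertions, note that $k_N$ is abelian over $\mathbb Q$ and that $p$ splits completely in it. If it is a CM field, take $F=k_N$. Otherwise it is totally real, and we take its compositum with an imaginary quadratic field in which $p$ splits. In both cases $F^+=\mathbb Q(\zeta_N)^{\langle p,-1\rangle}$. This field lies in the real subfield of every CM field containing $k_N$, so its degree is minimal. ∎

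**Proof of Corollary D.** Part 1 follows from Theorem A and Proposition 2.2.

For part 2, the normal Sylow $p$-subgroup $P$ has $N=1$, so it occurs over every $F$. Since $|G/P|$ is prime to $p$, the spectrum $E_n^{hG}=(E_n^{hP})^{hG/P}$ is a wedge summand of $E_n^{hP}$.

For part 3, choose $F\supset k_N$ with $d>1$, and take the scheme $\mathrm{Sh}(K')_W$ from the proof above. The group $K/K'\cong G$ acts on it and fixes $(A_G,i,\lambda,\eta K')$. Proposition 2.1 gives smoothness, projectivity and the equivariant identification of the completion. ∎

## 6. Maximal subgroups and imaginary quadratic fields

**Lemma 6.1.** *For $G=G_\alpha$ we have $k_N=k_{p^m-1}$. This field has degree $\varphi(p^m-1)/m$.*

*Proof.* Put $N_0=p^m-1$. It suffices to show that $\langle p\rangle$ contains the kernel of $(\mathbb Z/N)^\times\to(\mathbb Z/N_0)^\times$. For cyclic $G_\alpha$ we have $N=N_0$, and there is nothing to prove.

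If $N=(p-1)N_0$, then $N\mid N_0^2$. So $p^{mi}\equiv1+iN_0\pmod N$, and these elements exhaust the kernel.

In the remaining case $p=2$, $m$ is odd and $N=3N_0$. Then $3\nmid N_0$, and $2^m$ is the one nontrivial element of the kernel.

The degree formula holds because $p$ has order $m$ modulo $N_0$. ∎

**Proof of Theorem B.** By Theorem A and Lemma 6.1, we need $\varphi(p^m-1)\le2m$. Recall that $\varphi(r)\ge\sqrt r$ for $r\ne2,6$. The two exceptions give $(p,m)=(3,1)$ and $(7,1)$. In all other cases we need $p^m-1\le4m^2$. This leaves the following candidates.

| $p$ | $m$ | $\varphi(p^m-1)/m$ |
|---|---|---|
| 2 | $1,\dots,8$ | $1,1,2,2,6,6,18,16$ |
| 3 | $1,2,3$ | $1,2,4$ |
| 5 | $1$ | $2$ |
| 7 | $1$ | $2$ |

When the degree is one, every $F$ works. When it is two, $F$ must equal $k_{p^m-1}$. In each of those five cases the quadratic field listed in Theorem B lies in $\mathbb Q(\zeta_{p^m-1})$ and $p$ splits in it, so it is $k_{p^m-1}$. ∎

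**Example 6.2.** Take $p=3$, $n=4$, $F=\mathbb Q(\sqrt{-2})$ and $L=\mathbb Q(\zeta_8)$. The quaternion algebra $\Lambda=(-3,\zeta_8)_L$ contains $\zeta_3$ and an element $z$ with $z^2=\zeta_8$ and $z\zeta_3z^{-1}=\zeta_3^{-1}$. These generate $G_1=C_3\rtimes C_{16}$.

The algebra $\Lambda$ ramifies exactly at the two places above $3$, where $\zeta_8$ is a nonsquare in the residue field $\mathbb F_9$. Let $D/F$ have invariants $\pm1/4$ above $3$ and no others. This is the endomorphism algebra of a height $4$ point when $B=M_4(F)$. Then $D\otimes_FL$ has the same invariants as $\Lambda$. So $\Lambda\subset D$ by Lemma 4.1, with $\ell=c=2$ and $j=1$. The proof of [BH, Prop. 5.1] would exclude this embedding.

## 7. One stack for all maximal subgroups

The first step is to find one algebra containing every $G_\alpha$. The computation of invariants below is a version of [BH, §6]. What we need from it is that the answer does not depend on $\alpha$.

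**Lemma 7.1.** *If $k_{p^n-1}\subset F$, there is one admissible $D$ in which every $\Lambda_{G_\alpha}$ embeds.*

*Proof.* Since $m\mid n$, Lemma 6.1 shows that §4 applies to each $G_\alpha$. This group contains an element of order $p^\alpha(p^m-1)$, which generates a field of degree $n$ over $\mathbb Q_p$. Subfields of $\Lambda_u$ have degree at most $\ell c$ over $\mathbb Q_p$. So (6) gives
$$\ell c=n,\qquad\gamma_u=\ell/n.\tag{7}$$

If $G_\alpha$ is cyclic, then $c=1$ and $\ell=n$, and (5) holds for every admissible $D$. For $p=2$ at most one $G_\alpha$ is noncyclic, so Proposition 4.3 finishes that case.

Let $p$ be odd and $\alpha\ge1$. By (4) and (7),
$$c=p-1,\qquad\ell=n/(p-1),\qquad\gamma_u=1/(p-1).$$
The automorphism $\sigma$ has order $p-1$ on the $p$-th roots of unity, so $M=L(\zeta_p)$.

Fix an injective character $\chi:\operatorname{Gal}(\mathbb Q(\zeta_p)/\mathbb Q)\to\mathbb Q/\mathbb Z$, independent of $\alpha$. By (4), the class of $\Lambda$ is the cyclic class $(\chi|_L,\omega')$ for some power $\omega'$ of $\omega$. Put $\xi=N_{L/F}(\omega')$, a root of unity in $F$, and let $\xi_v$ be its image in $F_v=\mathbb Q_p$. The formula for the invariant of a cyclic algebra and the norm compatibility of the local Artin map give
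$$\gamma_v=\chi(\operatorname{Art}_{L_v}(\omega'))=\chi(\operatorname{Art}_{\mathbb Q_p}(\xi_v)).\tag{8}$$

The norm group of $\mathbb Q_p(\zeta_p)/\mathbb Q_p$ is $p^{\mathbb Z}(1+p\mathbb Z_p)$. So $\chi\circ\operatorname{Art}_{\mathbb Q_p}$ is injective on the roots of unity of $\mathbb Q_p$. The equation $\gamma_u=1/(p-1)$ therefore determines $\xi$, and then (8) determines every $\gamma_v$, independently of $\alpha$.

Thus (5) is the same condition for all $\alpha\ge1$. Proposition 4.3 completes the proof. ∎

Next we enlarge the field so that a common level structure exists.

**Lemma 7.2.** *There are a field $F\supset k_{p^n-1}$ with $d>1$, an admissible $D$ containing every $\Lambda_{G_\alpha}$, a positive involution $\dagger$ on $D$, a compact subgroup*
$$K_0\subset\{x\in D\otimes_{\mathbb Q}\mathbb A^{p,\infty}:x^\dagger x=1\},$$
*and elements $y_\alpha\in(D\otimes_{\mathbb Q}\mathbb A^{p,\infty})^\times$ such that, with $h_\alpha=\sum_{g\in G_\alpha}g^\dagger g$,*
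$$y_\alpha^\dagger y_\alpha=h_\alpha,\qquad y_\alpha G_\alpha y_\alpha^{-1}\subset K_0.$$

*Proof.* Start with a field $F_0$ and an algebra $D_0$ as in Lemma 7.1, and choose a positive involution $\dagger$ on $D_0$. The elements $h_\alpha$ are invertible by positivity. Since $g^\dagger h_\alpha g=h_\alpha$ for $g\in G_\alpha$, any solution of $y^\dagger y=h_\alpha$ conjugates $G_\alpha$ into the unitary group.

Choose a multiple $\nu$ of $2p$ so divisible that:

* $F_0$ is unramified outside $\nu$;
* $D_0$ has a $\dagger$-stable Azumaya $\mathcal O_{F_0}[1/\nu]$-order $\mathcal O$ containing all the $G_\alpha$ and all the $h_\alpha^{\pm1}$.

Choose a prime $r\equiv-1\pmod{8\nu}$. Every prime dividing $\nu$ splits in $\mathbb Q(\sqrt{-r})$, and $\sqrt{-r}\notin F_0$. So $F=F_0(\sqrt{-r})$ is a CM field with $d>1$ in which $p$ splits completely.

Choose $u$ above the distinguished place of $F_0$, and any $\Sigma\ni u$. The algebra $D=D_0\otimes_{F_0}F$ is admissible. Extend $\dagger$ to it by complex conjugation on $F$; the extension is positive. By Lemma 4.2(1), the $F$-span of $G_\alpha$ in $\mathbb D$ is the base change of its $F_0$-span, so it embeds in $D$.

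We construct $K_0=\prod_{q\ne p}K_q$ and $y_\alpha=(y_{\alpha,q})$ one prime at a time.

*Primes $q\nmid\nu$.* Let $K_q$ be the unitary group of $\mathcal O\otimes\mathbb Z_q$. The solutions of $y^\dagger y=h_\alpha$ in this order are the $\mathbb Z_q$-points of a torsor under its unitary group scheme. That group scheme is smooth with connected fibres, being an unramified form of a product of copies of $GL_n$. By Lang's theorem and Hensel's lemma there is a solution $y_{\alpha,q}\in(\mathcal O\otimes\mathbb Z_q)^\times$. It conjugates $G_\alpha$ into $K_q$.

*Primes $q\mid\nu$, $q\ne p$.* Since $q$ splits in $\mathbb Q(\sqrt{-r})$, we can write
$$D\otimes\mathbb Q_q=R_q\times R_q^{\mathrm{op}},\qquad(a,b)^\dagger=(b,a),$$
where $R_q$ is a product of algebras $M_n(F_w)$. Projection identifies the unitary group with $R_q^\times$. Let $K_q$ correspond to $\prod_wGL_n(\mathcal O_{F_w})$.

A finite group stabilizes a lattice. So some $a\in R_q^\times$ conjugates the first projection of $G_\alpha$ into $\prod_wGL_n(\mathcal O_{F_w})$. Writing $h_\alpha=(h,h)$, take $y_{\alpha,q}=(a,ha^{-1})$. It satisfies both requirements.

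The groups $K_q$ and the elements $y_{\alpha,q}^{\pm1}$ are integral for almost all $q$. So they assemble into a compact adelic group and adelic units. ∎

**Proof of Theorem C.** Take the data of Lemma 7.2, and construct $B$, $A'$ and $\lambda'$ as in §5. Apply Proposition 5.2 to each $G_\alpha$ and to the trivial group. Identify all the resulting prime-to-$p$ rational Tate modules with $V^p(A')$.

Let $\psi$ be the Weil pairing of $\lambda'$. Lemma 5.3, applied to the triple of the trivial group, gives $V$ and a $B$-linear similitude
$$\eta:V\otimes\mathbb A^{p,\infty}\to(V^p(A'),\psi).$$
The group $\eta^{-1}K_0\eta$ is a compact subgroup of the locally profinite group $GU(\mathbb A^{p,\infty})$. It is therefore contained in a compact open subgroup $K$.

The Weil pairing of $A_{G_\alpha}$ is
$$\psi(t,h_\alpha t')=\psi(y_\alpha t,y_\alpha t').$$
Since $y_\alpha$ commutes with $B$, the map $\eta_\alpha=y_\alpha^{-1}\eta$ is a $B$-linear similitude for this pairing. So
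$$x_\alpha=(A_{G_\alpha},i,\lambda,\eta_\alpha K)$$
is a height $n$ point of $\mathrm{Sh}(K)$. For $g\in G_\alpha$ we have
$$\eta_\alpha^{-1}g\eta_\alpha=\eta^{-1}(y_\alpha gy_\alpha^{-1})\eta\in K.$$
By Proposition 5.2 and (3), it follows that $G_\alpha\subset\operatorname{Aut}(x_\alpha)\subset\mathbb S_n$. The middle group is finite, so it equals $G_\alpha$ whenever $G_\alpha$ is maximal.

The stack is smooth and proper by Proposition 2.1. Nonconjugate subgroups give nonisomorphic points, so Proposition 2.2 gives the assertion about spectra. ∎

**Remark 7.3.** Allowing $B$ to ramify above $p$ is necessary. Suppose $p$ is odd, $\alpha\ge1$, and $G_\alpha$ occurs on some $\mathrm{Sh}(K)$. The computation (8) applies over its field $F$, and shows that every $\gamma_v$ has order $p-1$. So $\Lambda_v$ is a division algebra of dimension $n(p-1)$ over $\mathbb Q_p$.

If $B$ were split at some $v\in\Sigma\setminus\{u\}$, Morita equivalence applied to the rational Tate module of $A[v^\infty]$ would give a $\Lambda_v$-module of dimension $n$ over $\mathbb Q_p$. This is impossible. Hence $B$ ramifies at every place of $\Sigma\setminus\{u\}$.
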